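\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal C}
\newcommand{\md}{\mathcal D}
\newcommand{\ml}{\mathcal L}
\newcommand{\intt}{\int_{\T^3}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof for the two-phase fluid model]{A short proof of global existence and exponential alignment for the two-phase fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Choi's two theorems on the isothermal Euler and isentropic Navier--Stokes equations coupled by drag: global existence for small data in $H^s$, $s>5/2$, and exponential alignment of the velocities on the torus. Both follow from the unmodified energy estimates and one linear inequality, which bounds a pressure gradient on a unit time interval and is proved by integration by parts. No corrected Lyapunov functional, induction on the order of derivatives, or dyadic decomposition is used. The argument covers every real $s>5/2$ and shows that the alignment theorem holds without smallness of the initial energy.
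\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper concerns two compressible fluids, one inviscid and one viscous, which occupy the same domain and exchange momentum by friction. Let $\om$ be $\T^3=\R^3/\mathbb Z^3$ or $\R^3$. The density and velocity $(\rho,u)$ of the first fluid and $(n,v)$ of the second satisfy
\begin{equation}\label{sys}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\om,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=-\rho(u-v),\\
&\pa_t n+\nabla\cdot(nv)=0,\\
&\pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla n^\gamma+Lv=\rho(u-v),
\end{aligned}
\end{equation}
with initial data
\begin{equation}\label{ini}
(\rho,u,n,v)|_{t=0}=(\rho_0,u_0,n_0,v_0).
\end{equation}
Here $\gamma>1$ and
\[
Lv=-\mu\Delta v-(\mu+\lambda)\nabla(\nabla\cdot v),\qquad \mu>0,\quad 2\mu+\lambda>0.
\]
On $\R^3$ the state at infinity is $(1,0,1,0)$. Choi \cite{Choi} proved that small smooth perturbations of this state exist for all time, and that on the torus the two velocities align exponentially fast. Our purpose is to derive both results from one elementary argument.

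\subsection{Origin of the model and earlier work}
System \eqref{sys} describes particles immersed in a viscous gas when local alignment and noise are strong. In that regime the particle distribution approaches a Maxwellian of unit temperature, whose mass and momentum obey the first two equations. The formal derivation is in \cite{Choi}, and a rigorous one in a bounded domain is in \cite{CJ}.

The main difficulty is that viscosity and drag dissipate only the velocities. The usual remedy, which goes back to Matsumura and Nishida \cite{MN} and to Shizuta and Kawashima \cite{SK}, is to add density--velocity cross terms to the energy. In \cite{Choi} this is done by induction on the order of derivatives, with a different cross term for each phase. The one for the viscous phase has a nonlinear weight, chosen to cancel a term of top order. Decay is then obtained from a further functional, built with a Bogovskii-type operator, whose derivative has fifteen terms.

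Later work has extended these results in several directions. Optimal decay rates in $\R^3$ were found in \cite{TZ,WZZ}. Jung \cite{Jung} treated bounded domains, again with cross terms and a Bogovskii correction. Li and Shou \cite{LS} reached critical Besov spaces by constructing Lyapunov functionals on each dyadic block. Li, Ni, Zhang and Zhang \cite{LNZZ} obtained $H^3(\R^3)$ bounds uniform in the Mach number by combining density-weighted energies with interactive estimates. We do not address these extensions.

\subsection{Main results}
Let $\mathcal I_s(T)$ be the set of $(h,u,q,v)$ such that
\[
(h,u,q)\in\mc([0,T];H^s)\cap\mc^1([0,T];H^{s-1}),\qquad
v\in\mc([0,T];H^s)\cap L^2(0,T;H^{s+1}).
\]
Membership in $\mathcal I_s(\infty)$ means membership in $\mathcal I_s(T)$ for every finite $T$. The first result is \cite[Theorem 1.1]{Choi}.

\begin{theorem}\label{thm_ext}
Let $s>5/2$ be real and let $\om=\T^3$ or $\R^3$. There are $\e_1,C>0$ with the following property. If
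\[
\|(\ln\rho_0,u_0,n_0-1,v_0)\|_{H^s}\le\e_1,
\]
then \eqref{sys}--\eqref{ini} has a unique global solution with $(\ln\rho,u,n-1,v)\in\mathcal I_s(\infty)$. Its densities are bounded away from zero, and
\begin{equation}\label{unif}
\sup_{t\ge0}\|(\ln\rho,u,n-1,v)(t)\|_{H^s}\le C\|(\ln\rho_0,u_0,n_0-1,v_0)\|_{H^s}.
\end{equation}
\end{theorem}

The proof rests on the following observation. Each momentum equation has the form $\pa_tA+\nabla f=B$, where $f$ is a pressure and, up to quadratic terms, $A$, $B$ and $\pa_tf$ are controlled by the velocities. This already bounds $\nabla f$ on average over a unit time interval (Lemma \ref{lem_key}). Hence a fixed fraction of the $H^s$ norm is dissipated in each unit of time, up to a nonlinear error and the $L^2$ norm, which the physical energy controls. Since the energy is never modified, there are no correction terms to differentiate, balance, or prove coercive. Apart from three transport terms, the whole nonlinearity is handled by the algebra property of $H^{s-1}$.

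For the second result let $\om=\T^3$. Write $f_c=\intt f\,dx$ for the mean of a function $f$, and define the averaged velocities
\[
m_c=\frac1{\rho_c}\intt\rho u\,dx,\qquad j_c=\frac1{n_c}\intt nv\,dx.
\]
As in \cite{Choi}, the distance from equilibrium is measured by
\[
\ml=\intt\Big(\rho|u-m_c|^2+(\rho-\rho_c)^2+n|v-j_c|^2+(n-n_c)^2\Big)dx+|m_c-j_c|^2.
\]
Of a classical solution we require only that $\rho,u,n$ are $\mc^1$, that $v,\nabla v$ are continuous, and that $\pa_tv,\nabla^2v$ are square integrable on $\T^3\times(0,T)$ for every finite $T$.

\begin{theorem}\label{thm_large}
Let $(\rho,u,n,v)$ be a global classical solution of \eqref{sys} on $\T^3$ such that
\begin{itemize}
\item[(i)] $0\le\rho\le\bar\rho$ and $0\le n\le\bar n$ for some constants $\bar\rho,\bar n$, and $\rho_c(0),n_c(0)>0$;
\item[(ii)] $u,v\in L^\infty(\T^3\times\R_+)$.
\end{itemize}
Then
\[
\ml(t)\le C\ml(0)e^{-ct},\qquad t\ge0,
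\]
where $c,C>0$ depend only on $\gamma,\mu,\lambda,\bar\rho,\bar n,\rho_c(0),n_c(0)$ and $\|(u,v)\|_{L^\infty}$.
\end{theorem}

This is \cite[Theorem 1.2]{Choi} without its third hypothesis, that the initial energy is small. No such hypothesis appears in the bounded-domain result of \cite{Jung} either, where $v$ vanishes on the boundary. On the torus we pass to the frame in which the total momentum is zero and apply the same Lemma \ref{lem_key}, now at the level of $L^2$.

\begin{remark}
On $\T^3$ the solutions of Theorem \ref{thm_ext} satisfy (i) and (ii). They therefore converge exponentially in $L^2$ to $(\rho_c,w,n_c,w)$, where $w$ is the constant in \eqref{defw}. Interpolation with \eqref{unif} gives exponential convergence in $H^r$ for every $r<s$, and hence in $L^\infty$.
\end{remark}

\begin{remark}
The individual ideas have precedents. Lemma \ref{lem_key} is a space--time version of the Lions--Ne\v cas inequality \cite{Necas}. Its proof is the integration by parts that underlies the cross terms of \cite{MN}, performed with a cutoff in time as in the pressure estimates for weak solutions \cite{FNP}. Deducing decay from an inequality on a time interval is the observability argument of control theory \cite{Haraux}, which has been used for kinetic equations in \cite{AAMN,Guo}. Controlling a high norm by the $L^2$ norm is the principle of nonlinear damping estimates (see \cite{Zumbrun}). It also appears in \cite{Choi}, from which we take the variable $\ln\rho$ and the physical energy. Our contribution is the proof for \eqref{sys} that results from combining these ideas.
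\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} contains three lemmas. Theorem \ref{thm_ext} is proved in Section \ref{sec:ap} and Theorem \ref{thm_large} in Section \ref{sec:lg}. Local existence and uniqueness are standard and are quoted without proof in \cite{Choi}. We prove them in Appendix \ref{app} so that both domains and all real $s>5/2$ are covered.

Throughout, $\jb\xi=(1+|\xi|^2)^{1/2}$, where $\xi\in\R^3$ or $\xi\in2\pi\mathbb Z^3$ is the Fourier variable. We write $(\cdot,\cdot)_r$ and $\|\cdot\|_r$ for the inner product and norm of $H^r(\om)$, defined by the multiplier $\jb\xi^r$. Thus $\|\cdot\|_0$ is the $L^2$ norm. The letter $C$ denotes constants independent of time, and $a\approx b$ means $a/C\le b\le Ca$. Finally,
\[
\chi(t)=t(1-t),\qquad\text{so that}\qquad\int_0^1\chi^2\,dt=\frac1{30}.
\]

\section{Preliminaries}\label{sec:pre}

Comparing Fourier symbols gives, for $r\ge0$,
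\begin{equation}\label{poinc}
\|f\|_r\le C\big(\|\nabla f\|_{r-1}+\|f\|_0\big),\qquad\text{and on }\T^3,\qquad\|f-f_c\|_r\le C\|\nabla f\|_{r-1}.
\end{equation}
The symbol of $L$ has eigenvalues $\mu|\xi|^2$ and $(2\mu+\lambda)|\xi|^2$. With $\nu=\min\{\mu,2\mu+\lambda\}$ we therefore have
\begin{equation}\label{lame}
(Lv,v)_r\ge\nu\|\nabla v\|_r^2,\qquad\|Lv\|_{r-1}\le C\|\nabla v\|_r.
\end{equation}
Recall that for $r>3/2$ the space $H^r$ embeds in the bounded continuous functions and is an algebra: $\|fg\|_r\le C\|f\|_r\|g\|_r$. By summing power series, the map $f\mapsto e^f-1$ is smooth on $H^r$, satisfies $\|e^f-1\|_r\le C\|f\|_r$ on bounded sets, and has the smooth inverse $\ln(1+\cdot)$ near $0$.

The first lemma is the usual commutator estimate for transport terms \cite{KP}. We state it for the multiplier $M_k$ with the bounded symbol $\sigma_k(\xi)=\min\{\jb\xi^s,k\}$, so that it applies directly to $H^s$ solutions.

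\begin{lemma}\label{lem_com}
Let $s>5/2$ and $b,f\in H^s$, with $b$ a vector field. Then, uniformly in $k\ge1$,
\[
\big|(M_k(b\cdot\nabla f),M_kf)_0\big|\le C\|b\|_s\|f\|_s^2.
\]
\end{lemma}

\begin{proof}
We have
\[
|\sigma_k(\xi)-\sigma_k(\zeta)|\le|\jb\xi^s-\jb\zeta^s|\le C|\xi-\zeta|\big(\jb{\xi-\zeta}^{s-1}+\jb\zeta^{s-1}\big).
\]
Hence the Fourier transform of $[M_k,b\cdot\nabla]f$ is bounded by
\[
C\big(\jb\cdot^s|\hat b|\big)*|\widehat{\nabla f}|+C|\widehat{\nabla b}|*\big(\jb\cdot^s|\hat f|\big).
\]
Since $s-1>3/2$, we have $\|\widehat{\nabla f}\|_{L^1}\le C\|f\|_s$, and likewise for $b$. Young's inequality gives $\|[M_k,b\cdot\nabla]f\|_0\le C\|b\|_s\|f\|_s$. The remaining term is
\[
(b\cdot\nabla M_kf,M_kf)_0=-\frac12\int_\om(\nabla\cdot b)|M_kf|^2\,dx,
\]
which obeys the stated bound.
\end{proof}

The next lemma supplies all the dissipation of the densities that we need.

\begin{lemma}\label{lem_key}
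Let $r\in\R$. Suppose that $f,A\in L^2(0,1;H^r)$, that $\pa_tf,B\in L^2(0,1;H^{r-1})$, and that
\[
\pa_tA+\nabla f=B.
\]
Then
\[
\int_0^1\chi^2\|\nabla f\|_{r-1}^2\,dt\le C\int_0^1\Big(\|A\|_r^2+\|\pa_tf\|_{r-1}^2+\|B\|_{r-1}^2\Big)dt.
\]
\end{lemma}

\begin{proof}
A cutoff in spatial frequency preserves the equation and can be removed at the end, so we may assume that $f,A\in H^1(0,1;H^{r+1})$. Pair the equation with $\chi^2\nabla f$ in $H^{r-1}$ and integrate by parts in $t$ and then in $x$:
\[
\int_0^1\chi^2\|\nabla f\|_{r-1}^2\,dt=\int_0^1(\chi B+2\chi'A,\chi\nabla f)_{r-1}\,dt-\int_0^1\chi^2(\nabla\cdot A,\pa_tf)_{r-1}\,dt.
\]
Young's inequality finishes the proof.
\end{proof}

We finally recall the physical energy. For reference densities $a,b>0$ set
\[
P(z)=z\ln\frac za-z+a,\qquad Q(z)=\frac{z^\gamma-b^\gamma-\gamma b^{\gamma-1}(z-b)}{\gamma-1},
\]
and
\[
E=\int_\om\Big(\frac12\rho|u|^2+\frac12n|v|^2+P(\rho)+Q(n)\Big)dx,\qquad
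\md=\int_\om\rho|u-v|^2\,dx+(Lv,v)_0.
\]
The ratios $P(z)/(z-a)^2$ and $Q(z)/(z-b)^2$ extend to positive continuous functions on $[0,\infty)$. Thus, on every bounded interval $[0,R]$,
\begin{equation}\label{quad}
P(z)\approx(z-a)^2,\qquad Q(z)\approx(z-b)^2.
\end{equation}

\begin{lemma}\label{lem_energy}
Consider either a classical solution of \eqref{sys} on $\T^3$ with $\rho,n\ge0$, or a solution on $\R^3$ with $(\ln\rho,u,\ln n,v)\in\mathcal I_s(T)$ and $a=b=1$. Then
\[
E(t_2)+\int_{t_1}^{t_2}\md\,dt=E(t_1),\qquad t_1\le t_2.
\]
\end{lemma}

\begin{proof}
The continuity equation gives
\[
\pa_tP(\rho)+\nabla\cdot(P(\rho)u)+(\rho P'(\rho)-P(\rho))\nabla\cdot u=0,
\]
and similarly for $Q(n)$. Since $zP'-P=z-a$ and $zQ'-Q=z^\gamma-b^\gamma$, we obtain
\[
\frac d{dt}\int_\om\big(P(\rho)+Q(n)\big)dx=\int_\om\big(u\cdot\nabla\rho+v\cdot\nabla n^\gamma\big)dx.
\]
If $\rho$ vanishes somewhere, first replace $\ln(z/a)$ by $\ln((z+\kappa)/a)$ in $P$ and let $\kappa\downarrow0$; both $P$ and $zP'-P$ converge uniformly on bounded intervals. Multiplying the momentum equations by $u$ and $v$ gives
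\[
\frac d{dt}\int_\om\frac12\big(\rho|u|^2+n|v|^2\big)dx=-\int_\om\big(u\cdot\nabla\rho+v\cdot\nabla n^\gamma\big)dx-\md.
\]
Add the two identities. On $\R^3$ each flux is at least quadratic in $(\rho-1,u,n-1,v)$ and lies in $W^{1,1}$, which justifies the integrations by parts.
\end{proof}

\section{Global existence and uniqueness of classical solutions}\label{sec:ap}

Set $h=\ln\rho$, $g=\ln n$ and $U=(h,u,g,v)$. For positive densities, \eqref{sys} is equivalent to
\begin{equation}\label{ref}
\begin{aligned}
\pa_th+\nabla\cdot u&=N_1:=-u\cdot\nabla h,\\
\pa_tu+\nabla h+(u-v)&=N_2:=-u\cdot\nabla u,\\
\pa_tg+\nabla\cdot v&=N_3:=-v\cdot\nabla g,\\
\pa_tv+\gamma\nabla g+Lv-(u-v)&=N_4,
\end{aligned}
\end{equation}
where
\[
N_4:=-v\cdot\nabla v+\gamma\big(1-e^{(\gamma-1)g}\big)\nabla g+(1-e^{-g})Lv+(e^{h-g}-1)(u-v).
\]
In norms and inner products of such quadruples we give the third component the weight $\gamma$. Thus we put
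\[
\|U\|_r^2=\|h\|_r^2+\|u\|_r^2+\gamma\|g\|_r^2+\|v\|_r^2,\qquad D=\|u-v\|_s^2+(Lv,v)_s.
\]
The algebra property of $H^{s-1}$ and \eqref{lame} show that $N=(N_1,\dots,N_4)$ satisfies
\begin{equation}\label{N}
\|N\|_{s-1}\le C\|U\|_s\big(\|U\|_s+D^{1/2}\big)\qquad\text{if }\|U\|_s\le1.
\end{equation}

\subsection{Local existence}
Fix $\delta_0\in(0,1]$, small in terms of $s,\gamma,\mu,\lambda$ as required in Lemma \ref{lem_Hs} and Appendix \ref{app}. A \emph{small solution} on $[0,T]$ is a distributional solution of \eqref{ref} with
\[
\|U\|_{L^\infty(0,T;H^s)}\le\delta_0,\qquad v\in L^2(0,T;H^{s+1}).
\]
By \eqref{N}, it has $\pa_tU\in L^2(0,T;H^{s-1})$. It is therefore continuous in $H^{s-1}$ and weakly continuous in $H^s$.

\begin{lemma}\label{lem_Hs}
A small solution belongs to $\mc([0,T];H^s)$ and satisfies
\begin{equation}\label{Hs}
\|U(t_2)\|_s^2+\int_{t_1}^{t_2}D\,dt\le\|U(t_1)\|_s^2+C\int_{t_1}^{t_2}\|U\|_s^3\,dt,\qquad t_1\le t_2.
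\end{equation}
\end{lemma}

\begin{proof}
Apply $M_k$ to \eqref{ref} and pair with $M_kU$. The first-order terms on the left cancel, leaving
\[
\frac12\frac d{dt}\|M_kU\|_0^2+\|M_k(u-v)\|_0^2+(LM_kv,M_kv)_0=(M_kN,M_kU)_0.
\]
By Lemma \ref{lem_com}, the terms $N_1,N_2,N_3$ contribute at most $C\|U\|_s^3$ in absolute value. By \eqref{N}, the term $N_4$ contributes at most
\[
\|N_4\|_{s-1}\|v\|_{s+1}\le C\|U\|_s\big(\|U\|_s^2+D\big).
\]
Integrate in time and let $k\to\infty$. Monotone convergence gives
\[
\Big|\,\|U(t_2)\|_s^2-\|U(t_1)\|_s^2+2\int_{t_1}^{t_2}D\,dt\,\Big|\le C\int_{t_1}^{t_2}\|U\|_s\big(\|U\|_s^2+D\big)dt.
\]
This implies \eqref{Hs} when $C\delta_0\le1$. It also shows that $\|U(t)\|_s$ is continuous, so the weak continuity in $H^s$ is strong.
\end{proof}

Friedrichs' method turns this estimate into the following local result; see Appendix \ref{app}.

\begin{proposition}\label{prop_loc}
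If $\|U_0\|_s\le\delta\le\delta_0/2$, there is a small solution on $[0,1]$ with $U(0)=U_0$ and $\|U(t)\|_s\le2\delta$. Two small solutions on $[0,T]$ with the same initial value coincide.
\end{proposition}

\subsection{Global existence}
The solution is continued one unit of time at a time, using the next estimate.

\begin{proposition}\label{prop_step}
There are $\theta\in(0,1)$ and $C_*>0$ such that every small solution on $[0,1]$ with
\[
\|U(0)\|_s\le\delta\le\delta_0/2,\qquad\sup_{[0,1]}\|U\|_s\le2\delta,\qquad\sup_{[0,1]}\|U\|_0\le\eta
\]
satisfies
\[
\|U(1)\|_s^2\le\theta\delta^2+C_*(\eta^2+\delta^3).
\]
\end{proposition}

\begin{proof}
Write $X=\|U\|_s^2$ and $I=\int_0^1D\,dt$. By \eqref{Hs},
\begin{equation}\label{two}
I\le\delta^2-X(1)+C\delta^3,\qquad X(1)\le X(t)+C\delta^3\quad\text{for }0\le t\le1.
\end{equation}
In particular $I\le C\delta^2$, so \eqref{N} gives $\int_0^1\|N\|_{s-1}^2\,dt\le C\delta^4$.

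For the velocities, \eqref{poinc}, \eqref{lame} and $u=v+(u-v)$ give
\begin{equation}\label{vel}
\int_0^1\big(\|u\|_s^2+\|v\|_{s+1}^2\big)dt\le C(I+\eta^2).
\end{equation}
For the densities, apply Lemma \ref{lem_key} with $r=s$ to the two momentum equations in \eqref{ref}, taking
\[
(f,A,B)=\big(h,\ u,\ N_2-(u-v)\big)\quad\text{and}\quad(f,A,B)=\big(\gamma g,\ v,\ N_4+(u-v)-Lv\big).
\]
Since $\pa_th=N_1-\nabla\cdot u$ and $\pa_tg=N_3-\nabla\cdot v$, we find
\[
\int_0^1\chi^2\|\nabla(h,g)\|_{s-1}^2\,dt\le C\int_0^1\big(\|u\|_s^2+\|v\|_{s+1}^2+\|N\|_{s-1}^2\big)dt\le C(I+\eta^2+\delta^4).
\]
Together with \eqref{poinc} and \eqref{vel}, this yields $\int_0^1\chi^2X\,dt\le C(I+\eta^2+\delta^4)$. Now use both parts of \eqref{two}:
\[
X(1)\le30\int_0^1\chi^2X\,dt+C\delta^3\le C_1\big(\delta^2-X(1)\big)+C(\eta^2+\delta^3).
\]
The assertion follows with $\theta=C_1/(1+C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ext}]
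Near zero, the substitution $n-1=e^g-1$ is a smooth change of variable in $H^s$, with $\|n-1\|_s\approx\|g\|_s$. We may therefore work with $U$ and assume that $\e=\|U_0\|_s$ is small.

Any small solution on $[0,T]$ lies in $\mathcal I_s(T)$, by Lemma \ref{lem_Hs} and the first three equations of \eqref{ref}. Take $a=b=1$ in Lemma \ref{lem_energy}. Since $h$ and $g$ are uniformly bounded, \eqref{quad} gives $E\approx\|U\|_0^2$. Hence a small solution starting from $U_0$ satisfies
\begin{equation}\label{L2}
\|U(t)\|_0\le C_2\e,
\end{equation}
with $C_2$ independent of $T$. Choose $K\ge1$ so large that $C_*C_2^2K^{-2}\le(1-\theta)/2$, and put $\delta=K\e$. For small $\e$ we have $2\delta<\delta_0$ and $C_*\delta\le(1-\theta)/2$. Consequently
\begin{equation}\label{close}
\theta\delta^2+C_*\big(C_2^2\e^2+\delta^3\big)\le\delta^2.
\end{equation}

Suppose that, for an integer $\ell\ge0$, the solution exists on $[0,\ell]$ with $\|U\|_s\le2\delta$ and $\|U(\ell)\|_s\le\delta$. This holds for $\ell=0$. Proposition \ref{prop_loc} extends it to $[0,\ell+1]$ with $\|U\|_s\le2\delta$, and \eqref{L2} holds on that interval. Proposition \ref{prop_step}, applied on $[\ell,\ell+1]$ with $\eta=C_2\e$, and \eqref{close} give $\|U(\ell+1)\|_s\le\delta$. By induction the solution is global and $\sup_{t\ge0}\|U(t)\|_s\le2K\e$. This proves \eqref{unif} and the lower bounds on the densities. The third equation of \eqref{sys} shows that $\pa_tn$ is continuous in $H^{s-1}$, so $(\ln\rho,u,n-1,v)\in\mathcal I_s(\infty)$.

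Finally, suppose that another solution in $\mathcal I_s(T)$ has the same data, and let $[0,t_0]$ be the largest interval on which the two agree. If $t_0<T$, then continuity in $H^s$ and $2\delta<\delta_0$ show that both are small solutions slightly beyond $t_0$. This contradicts Proposition \ref{prop_loc}.
\end{proof}

\section{Large-time behavior}\label{sec:lg}

In this section the hypotheses of Theorem \ref{thm_large} are in force, and constants may depend on the quantities listed there. Integrating \eqref{sys} over $\T^3$ shows that $\rho_c$, $n_c$ and
\begin{equation}\label{defw}
w=\frac{\rho_cm_c+n_cj_c}{\rho_c+n_c}
\end{equation}
are constant in time, and $|w|\le\|(u,v)\|_{L^\infty}$. The Galilean transform $(\rho,u-w,n,v-w)(x+tw,t)$ is again a solution, satisfies (i) and (ii), and has the same $\ml$. We may therefore assume that
\begin{equation}\label{zero}
\intt(\rho u+nv)\,dx=0.
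\end{equation}
Then $\rho_cm_c=-n_cj_c$, and so
\[
\intt\big(\rho|u|^2+n|v|^2\big)dx=\intt\big(\rho|u-m_c|^2+n|v-j_c|^2\big)dx+\frac{\rho_cn_c}{\rho_c+n_c}|m_c-j_c|^2.
\]
Define $E$ with $a=\rho_c$ and $b=n_c$. The last identity and \eqref{quad} give $E\approx\ml$. As in Section \ref{sec:ap}, we estimate the velocities first and then the densities.

\begin{lemma}\label{lem_vel}
We have $\|v\|_1^2+\intt\rho|u|^2\,dx\le C\md$.
\end{lemma}

\begin{proof}
By \eqref{poinc} and \eqref{lame}, $\|v-v_c\|_1^2\le C\md$. We can rewrite \eqref{zero} as
\[
(\rho_c+n_c)v_c=-\intt\rho(u-v)\,dx-\intt(\rho+n)(v-v_c)\,dx.
\]
The Cauchy--Schwarz inequality gives $|v_c|^2\le C\md$, and thus $\|v\|_1^2\le C\md$. To conclude, use $\rho|u|^2\le2\rho|u-v|^2+2\bar\rho|v|^2$.
\end{proof}

\begin{lemma}\label{lem_den}
We have
\[
\int_0^1\chi^2\big(\|\rho-\rho_c\|_0^2+\|n-n_c\|_0^2\big)dt\le C\int_0^1\md\,dt.
\]
\end{lemma}

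\begin{proof}
Let $p=n^\gamma$. We apply Lemma \ref{lem_key} with $r=0$ to the two momentum equations in \eqref{sys}, taking
\begin{align*}
(f,A,B)&=\big(\rho,\ \rho u,\ -\nabla\cdot(\rho u\otimes u)-\rho(u-v)\big),\\
(f,A,B)&=\big(p,\ nv,\ -\nabla\cdot(nv\otimes v)-Lv+\rho(u-v)\big).
\end{align*}
The continuity equations give
\[
\pa_t\rho=-\nabla\cdot(\rho u),\qquad\pa_tp=-\nabla\cdot(pv)-(\gamma-1)p\,\nabla\cdot v.
\]
Since $\rho,n,u,v$ are bounded, in both cases
\[
\|A\|_0+\|\pa_tf\|_{-1}+\|B\|_{-1}\le C\big(\|\rho u\|_0+\|v\|_1+\|\rho(u-v)\|_0\big)\le C\md^{1/2},
\]
where the last step is Lemma \ref{lem_vel}. Lemma \ref{lem_key} and \eqref{poinc} now yield the assertion with $\|p-p_c\|_0$ in place of $\|n-n_c\|_0$. Finally, $n-n_c$ has mean zero, so
\[
n_c^{\gamma-1}\|n-n_c\|_0^2\le\intt(n^\gamma-n_c^\gamma)(n-n_c)\,dx=\intt(p-p_c)(n-n_c)\,dx.
\]
Hence $\|n-n_c\|_0\le n_c^{1-\gamma}\|p-p_c\|_0$.
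\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_large}]
By Lemma \ref{lem_energy}, $E$ is nonincreasing. Lemmas \ref{lem_vel} and \ref{lem_den}, together with \eqref{quad}, therefore give
\[
E(1)\le30\int_0^1\chi^2E\,dt\le C_3\int_0^1\md\,dt=C_3\big(E(0)-E(1)\big).
\]
The hypotheses are invariant under forward translation in time. Thus $E(\ell+1)\le\vartheta E(\ell)$ for every integer $\ell\ge0$, where $\vartheta=C_3/(1+C_3)<1$. It follows that $E(t)\le\vartheta^{t-1}E(0)$. Since $E\approx\ml$, the theorem is proved.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop_loc}}\label{app}

Every term of $N$ has the form $\Phi(U)Y(U)$. Here $\Phi$ is a smooth function with $\Phi(0)=0$, and $Y(U)$ is a component of $u-v$, $\nabla U$ or $Lv$.

\medskip
\noindent$\diamond$ \emph{Existence.} Let $\Pi_i$ be the orthogonal projection onto the frequencies $|\xi|\le i$. In \eqref{ref}, replace $N$ by $\Pi_iN$ and $U_0$ by $\Pi_iU_0$. This gives an ordinary differential equation with smooth right-hand side in $\Pi_iL^2$, a space on which all Sobolev norms are equivalent. Let $U^i$ be its maximal solution.

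Since $\Pi_i$ commutes with $M_k$ and fixes $U^i$, the proof of \eqref{Hs} applies to $U^i$ unchanged. As long as $t\le1$ and $\|U^i\|_s\le2\delta$, we thus have
\[
\|U^i(t)\|_s^2+\int_0^tD(U^i)\,d\tau\le\delta^2+C\delta^3\le2\delta^2,
\]
provided $\delta_0$ is small. By continuity, $U^i$ exists on $[0,1]$ and satisfies this bound there. Hence $U^i$ is bounded in $L^\infty(0,1;H^s)$ and $v^i$ in $L^2(0,1;H^{s+1})$. By \eqref{N}, both $N(U^i)$ and $\pa_tU^i$ are bounded in $L^2(0,1;H^{s-1})$.

In particular, the $U^i$ are uniformly bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\om\times[0,1]$ to some $U$, and weakly or weakly-$*$ in the spaces above. Then $\Phi(U^i)\to\Phi(U)$ locally uniformly and $Y(U^i)\rightharpoonup Y(U)$ in $L^2$. It follows that $N(U^i)$, and hence $\Pi_iN(U^i)$, converges weakly to $N(U)$ in $L^2(0,1;H^{s-1})$. Thus $U$ is a small solution with $U(0)=U_0$ and $\|U\|_s\le2\delta$.

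\medskip
\noindent$\diamond$ \emph{Uniqueness.} Let $U$ and $\widetilde U$ be small solutions, and put $W=U-\widetilde U$ and $z=v-\tilde v$. Pairing the difference of the equations with $W$ gives
\[
\frac12\frac d{dt}\|W\|_0^2+\nu\|\nabla z\|_0^2\le\big(N(U)-N(\widetilde U),W\big)_0.
\]
Split each term of the difference as
\[
\big(\Phi(U)-\Phi(\widetilde U)\big)Y(\widetilde U)+\Phi(U)Y(W).
\]
The first parts contribute at most $C(1+\|\tilde v\|_{s+1})\|W\|_0^2$, because $\|Y(\widetilde U)\|_{L^\infty}\le C(1+\|\tilde v\|_{s+1})$. In $N_1,N_2,N_3$ the second parts are transport terms, which contribute at most $C\|W\|_0^2$ after an integration by parts. In $N_4$ they are paired with $z$. We integrate by parts once in those terms that contain a derivative and use $\|\Phi(U)\|_{W^{1,\infty}}\le C\delta_0$. This bounds their contribution by $C\delta_0(\|W\|_0^2+\|\nabla z\|_0^2)$. If $C\delta_0\le\nu$, we arrive at
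\[
\frac d{dt}\|W\|_0^2\le C\big(1+\|\tilde v\|_{s+1}\big)\|W\|_0^2.
\]
The coefficient is integrable in time, so $W(0)=0$ implies $W=0$ by Gronwall's inequality. \qed

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, and M. Novack, Variational methods for the kinetic Fokker--Planck equation, arXiv:1902.04037.

\bibitem{Choi} Y.-P. Choi, Global classical solutions and large-time behavior of the two-phase fluid model, SIAM J. Math. Anal., 48, (2016), 3090--3122; arXiv:1607.00177.

\bibitem{CJ} Y.-P. Choi and J. Jung, Asymptotic analysis for a Vlasov--Fokker--Planck/Navier--Stokes system in a bounded domain, Math. Models Methods Appl. Sci., 31, (2021), 2213--2295.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech., 3, (2001), 358--392.

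\bibitem{Guo} Y. Guo, The Vlasov--Poisson--Boltzmann system near Maxwellians, Comm. Pure Appl. Math., 55, (2002), 1104--1135.

\bibitem{Haraux} A. Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, Portugal. Math., 46, (1989), 245--258.

\bibitem{Jung} J. Jung, Global-in-time dynamics of the two-phase fluid model in a bounded domain, arXiv:2012.14612.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, Comm. Pure Appl. Math., 41, (1988), 891--907.

\bibitem{LNZZ} F. Li, J. Ni, Z. Zhang, and Z. Zhang, Low Mach number limit of a two-phase flow model in $\R^3$, arXiv:2609.39900.

\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and optimal time-decay rates of the compressible Navier--Stokes--Euler system, SIAM J. Math. Anal., 55, (2023); arXiv:2303.17420.

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ., 20, (1980), 67--104.

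\bibitem{Necas} J. Ne\v cas, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives, in \'Equations aux d\'eriv\'ees partielles, Presses de l'Universit\'e de Montr\'eal, 1966.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J., 14, (1985), 249--275.

\bibitem{TZ} H. Tang and Y. Zhang, Large time behavior of solutions to a two phase fluid model in $\R^3$, J. Math. Anal. Appl., 503, (2021), 125296.

\bibitem{WZZ} G. Wu, Y. Zhang, and L. Zou, Optimal large-time behavior of the two-phase fluid model in the whole space, SIAM J. Math. Anal., 52, (2020), 5748--5774.

\bibitem{Zumbrun} K. Zumbrun, Pseudodifferential damping estimates and stability of relaxation shocks, arXiv:2407.14484.

\end{thebibliography}
\end{document}
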